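\documentclass[reqno]{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\grad}{\nabla}
\newcommand{\lap}{\Delta}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[Almost Leray--Hopf solutions of liquid crystal flow]{Almost Leray--Hopf Solutions of Nematic Liquid Crystal Flow in $\R^3$ for All Finite Energy Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global weak solutions of the simplified Ericksen--Leslie system in $\R^3$, with the elastic stress in divergence form, for every initial datum of finite energy. No smallness, symmetry or restriction on the range of the director is assumed. The equations hold exactly, $u\in L^\infty_tL^2_x\cap L^2_t\dot H^1_x$, $\grad d\in L^\infty_tL^2_x$, and the data are attained strongly. For any prescribed $\delta>0$, the full energy inequality holds up to $\delta$ once a part of the tension field of size $\delta$ in $L^\infty_tL^1_x$ is left out of the dissipation. Every solution with this property stays within $C\sqrt\delta$ of the strong solution on any compact interval where the latter exists. The case $\delta=0$ remains open.
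\end{abstract}
\maketitle

\section{Introduction}

We study the Cauchy problem for the simplified Ericksen--Leslie system
\begin{equation}\label{LLF}
\begin{cases}
\begin{aligned}
\partial_tu+u\cdot\grad u-\lap u+\grad P&=-\grad\cdot(\grad d\odot\grad d),\\
\grad\cdot u&=0,\\
\partial_td+u\cdot\grad d&=\lap d+|\grad d|^2d,\\
(u,d)|_{t=0}&=(u_0,d_0),
\end{aligned}
\end{cases}
\end{equation}
on $\R^3\times(0,\infty)$. The unknowns are the velocity $u$, the pressure $P$ and the director $d$, which takes values in the unit sphere $S^2$. The elastic stress has entries $(\grad d\odot\grad d)_{ij}=\partial_id\cdot\partial_jd$. As in \cite{HW}, the physical constants are set equal to one. We write $\tau(d)=\lap d+|\grad d|^2d$ for the tension field.

Lin \cite{lin} extracted \eqref{LLF} from the theory of Ericksen and Leslie \cite{ericksen,leslie}, and Lin--Liu \cite{LL} analyzed its Ginzburg--Landau approximation. In dimension two, global weak solutions exist for all data of finite energy \cite{LLW,hong}. In dimension three the problem is locally well posed for regular data \cite{WD}, for data that are small in ${\rm BMO}^{-1}\times{\rm BMO}$ \cite{wang}, and for data with $(u_0,\grad d_0)$ small in $L^3_{\rm uloc}$ \cite{HW}. Smooth solutions can blow up in finite time \cite{HLLW}.

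Hineman--Wang \cite{HW} single out the existence of a global solution of Leray--Hopf type, for arbitrary data of finite energy, as an outstanding open problem. The difficulty is that the energy bounds $\grad d\odot\grad d$ only in $L^1$, and this stress can concentrate along curves. Lin--Wang \cite{LW} excluded concentration when $d_0$ takes values in a hemisphere, and the same hypothesis is used in the recent work \cite{BN}. Kortum--Wang \cite{KW} treated axisymmetric data without swirl. For general data there are measure-valued and dissipative solutions of Ericksen--Leslie systems \cite{las1,las2}. We are not aware of a published construction of distributional solutions of \eqref{LLF} for general data, with or without an energy inequality.

Here we give such a construction, with an energy inequality that is as close to the Leray--Hopf one as we please. Let $\|\cdot\|_p$ denote the norm of $L^p(\R^3)$, and set
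$$\cX=\big\{(u,d):\R^3\to\R^3\times S^2\ :\ u,\grad d\in L^2,\ \grad\cdot u=0\big\}.$$

\begin{defn}\label{weak}
Let $I=[0,T]$ or $[0,\infty)$. A map $(u,d):I\to\cX$ is a weak solution of \eqref{LLF} if $(u,\grad d)$ is bounded and weakly continuous in $L^2$, $d\in C(I;L^2_{\rm loc})$, $\grad u\in L^2(\R^3\times I)$, $(u,d)(0)=(u_0,d_0)$, and
\begin{align*}
&\iint u\cdot\partial_t\phi+(u\otimes u+\grad d\odot\grad d-\grad u):\grad\phi=0,\\
&\iint d\cdot\partial_t\psi-(u\cdot\grad d)\cdot\psi-\grad d:\grad\psi+|\grad d|^2d\cdot\psi=0
\end{align*}
for all $\phi,\psi\in C_c^\infty(\R^3\times{\rm int}\,I,\R^3)$ with $\grad\cdot\phi=0$.
\end{defn}

\begin{defn}\label{deltaLH}
Let $\delta\ge0$. A weak solution is a $\delta$-Leray--Hopf solution if
\begin{equation}\label{split}
\tau(d)=\partial_td+u\cdot\grad d=h+k,\qquad h\in L^2(\R^3\times I),\quad \|k\|_{L^\infty_tL^1_x}\le\delta,
\end{equation}
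and the function
\begin{equation}\label{energy}
\cE(t):=\|u(t)\|_2^2+\|\grad d(t)\|_2^2+2\int_0^t\big(\|\grad u\|_2^2+\|h\|_2^2\big)
\end{equation}
satisfies $\cE(t)\le\cE(0)+\delta$ for all $t\in I$.
\end{defn}

For $\delta=0$ these are the Leray--Hopf solutions of \cite{LW}. Our main result is the following.

\begin{thm}\label{main}
For every $(u_0,d_0)\in\cX$ and every $\delta>0$, the problem \eqref{LLF} has a $\delta$-Leray--Hopf solution on $[0,\infty)$ such that:\\
(i) $(u(t),\grad d(t))\to(u_0,\grad d_0)$ strongly in $L^2(\R^3)$ as $t\downarrow0$;\\
(ii) $\cE(t)\le\cE(s)+\delta$ whenever $0\le s\le t<\infty$.
\end{thm}

The second result shows that Definition \ref{deltaLH} retains the classical dynamics. We call a solution $(v,n)$ \emph{strong} on $[0,T]$ if $(v,\grad n)\in C([0,T];H^3)$.

\begin{thm}\label{stability}
Let $(v,n)$ be a strong solution on $[0,T]$. There is a constant $C$, depending only on $(v,n)$ and $T$, such that every $\delta$-Leray--Hopf solution $(u,d)$ with the same initial data satisfies
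$$\sup_{t\le T}\big(\|u-v\|_2^2+\|d-n\|_{H^1}^2\big)+\int_0^T\big(\|\grad(u-v)\|_2^2+\|h-\tau(n)\|_2^2\big)\le C\delta .$$
\end{thm}

For regular data the additive $\delta$ in the energy inequality can be dropped.

\begin{cor}\label{regular}
For every $\delta>0$, every strong solution on $[0,T]$ extends to a $\delta$-Leray--Hopf solution on $[0,\infty)$ with $\cE(t)\le\cE(0)$ for all $t$. In particular,
$$\|u(t)\|_2^2+\|\grad d(t)\|_2^2+2\int_0^t\|\grad u\|_2^2\le\|u_0\|_2^2+\|\grad d_0\|_2^2,\qquad t\ge0.$$
\end{cor}

\begin{rem}{\rm
We do not reach $\delta=0$. The term $k$ is not shown to be square integrable, so the Leray--Hopf problem itself stays open, and our solutions do not meet definitions of weak solution that include $\tau(d)\in L^2$, such as the one in \cite{KW}. We claim no partial regularity. For $\delta>0$ uniqueness fails (Remark \ref{nonunique}). For earlier non-uniqueness results, obtained by other mechanisms, see \cite{coron,BCGS,GHL}.}
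\end{rem}

The proof does not try to exclude concentration. It is a convex integration scheme in the tradition of De Lellis--Sz\'ekelyhidi \cite{DS}, used to prove existence as Wiedemann \cite{wiedemann} did for the Euler equations. The director carries all the large oscillations, and this is why the velocity stays in $L^2_t\dot H^1_x$. The ingredients are:
\begin{itemize}
\item a short-time approximate solution, obtained by decoupling the two equations, whose errors are small in $L^\infty_tL^1_x$ and whose director is smooth on an open set of full measure;
\item \emph{sources}, which cancel the error in the director equation. They exploit the fact that the angle of $d$ along a great circle can be raised by $2\pi$ on a ball while $d$ changes only in a thin shell;
\item thin \emph{dipoles} in rapid motion, which cancel the error in the momentum equation on average in time;
\item a continuation argument in which the energy gained on a time step of length $T$ is at most $\epsilon T$.
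\end{itemize}
Dipoles are due to Brezis--Coron--Lieb \cite{BCL}, and inserting infinitely many of them is the idea behind Rivi\`ere's discontinuous harmonic maps \cite{riviere}. Absorbing a time-oscillating stress in a small velocity corrector is an idea of Buckmaster--Vicol \cite{BV} and Cheskidov--Luo \cite{CL}. The sources are distributed with the scaling of Cioranescu--Murat \cite{CM}. Section 2 adapts Chen--Struwe \cite{CS}.

We write $e_1,e_2,e_3$ for the standard basis, $\mathbb I$ for the identity matrix and $\mathbb P$ for the Leray projection. For a matrix $A$, $|A|$ is the Frobenius norm and $A^\circ$ is the trace-free part. Two vector fields are \emph{equivalent}, written $f\equiv g$, if they differ by a spatial gradient.

In \S2 we solve the director equation with a given drift. In \S3 we build the source and the dipole, and in \S4 we use them to correct approximate solutions. Theorem \ref{main} and Corollary \ref{regular} are proved in \S5, and Theorem \ref{stability} in \S6.

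\section{The director equation with a given drift}

\begin{lemma}\label{drift}
Let $w$ be a divergence free vector field that is smooth, with bounded derivatives, on $\R^3\times[\sigma,1]$ for each $\sigma>0$. Assume that
$$\|w(t)\|_\infty^2+\|\grad w(t)\|_\infty\le\Lambda t^{-3/5},$$
and put $W(t)=\int_0^t\|\grad w\|_\infty$. Let $d_0:\R^3\to S^2$ with $\grad d_0\in L^2$. Then there is $d:\R^3\times[0,1]\to S^2$ with $d(0)=d_0$, $\grad d\in L^\infty_tL^2_x$ and $\partial_td\in L^2_{t,x}$, such that $h:=\partial_td+w\cdot\grad d$ equals $\tau(d)$ in the sense of distributions, and:\\
(i) $\grad d(t)\to\grad d_0$ in $L^2$ as $t\downarrow0$;\\
(ii) as $t\downarrow0$,
$$\|\grad d(t)\|_2^2+2\int_0^t\|h\|_2^2\le\|\grad d_0\|_2^2-2\int_0^t\!\!\int\grad d_0\odot\grad d_0:\grad w+o(1)W(t);$$
(iii) $d$ is smooth on an open subset of $\R^3\times(0,1)$ of full measure.
\end{lemma}

\begin{proof}
\noindent{\bf Step 1}. {\it Approximation}. Let $d_\epsilon$ solve
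$$h_\epsilon:=\partial_td_\epsilon+w\cdot\grad d_\epsilon=\lap d_\epsilon+f_\epsilon d_\epsilon,\qquad f_\epsilon=\epsilon^{-2}(1-|d_\epsilon|^2),\qquad d_\epsilon(0)=d_0 .$$
By semilinear theory and the maximum principle, $d_\epsilon$ exists, $|d_\epsilon|\le1$, $d_\epsilon-d_0\in C([0,1];H^1)$, and $d_\epsilon$ is smooth for $t>0$. The density $e_\epsilon=\frac12|\grad d_\epsilon|^2+\frac{\epsilon^2}4f_\epsilon^2$ satisfies
\begin{equation}\label{GLenergy}
\frac d{dt}\int e_\epsilon+\|h_\epsilon\|_2^2=-\int\grad d_\epsilon\odot\grad d_\epsilon:\grad w .
\end{equation}
Hence $2\int e_\epsilon(t)\le e^{2W(t)}\|\grad d_0\|_2^2$, and $h_\epsilon$, $\partial_td_\epsilon$ are bounded in $L^2_{t,x}$. Along a subsequence, $d_\epsilon\to d$ in $C([0,1];L^2_{\rm loc})$ with $|d|=1$. As in \cite{CS}, the identity $d_\epsilon\times h_\epsilon=\grad\cdot(d_\epsilon\times\grad d_\epsilon)$ passes to the limit and gives $h=\tau(d)$.

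Since $\|d_\epsilon(t)-d_0\|_2\le C\sqrt t$ and $\|\grad d_\epsilon(t)\|_2\le e^{W(t)}\|\grad d_0\|_2$, we have
$$\sup_\epsilon\|\grad d_\epsilon(t)-\grad d_0\|_2\to0\qquad{\rm as}\ t\downarrow0 .$$
This gives (i). Inserted in \eqref{GLenergy}, it gives (ii).

\medskip
\noindent{\bf Step 2}. {\it Two differential inequalities}. In this step we drop the index $\epsilon$. Differentiating the equation, we find
\begin{equation}\label{bochner}
(\partial_t+w\cdot\grad-\lap)e\le2f|\grad d|^2-f^2|d|^2+2|\grad w|e\le Ce^2+2|\grad w|e .
\end{equation}
The second inequality follows from Young's inequality where $|d|\ge\frac12$, and from $f\le8e$ where $|d|\le\frac12$.

Let $G$ be the backward heat kernel with pole $(x_1,t_1)$. Put $\Phi(t)=(t_1-t)\int eG$ and $q=\grad\log G\cdot\grad d$. Testing $\partial_j(e\delta_{ij}-\partial_id\cdot\partial_jd)=-\partial_id\cdot h$ with $\partial_iG$ gives Struwe's identity
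$$\Phi'=-\frac{\epsilon^2}4\int f^2G-(t_1-t)\int(\partial_td+q)\cdot(h+q)\,G .$$
As $\partial_td=h-w\cdot\grad d$, it follows that
\begin{equation}\label{mono}
\Phi'\le\tfrac12\|w\|_\infty^2\,\Phi .
\end{equation}

\medskip
\noindent{\bf Step 3}. {\it Regularity almost everywhere}. We may assume that $e_\epsilon\,dxdt$ converges weakly to a finite measure $\mu$. For $z=(x,t)$ write $P_r(z)=B_r(x)\times(t-r^2,t]$ and $P_r^*(z)=B_r(x)\times(t-r^2,t+r^2)$. Almost every $z_0=(x_0,t_0)$ satisfies $\sup_rr^{-5}\mu(P^*_r(z_0))<\infty$. Fix such a point, and let $r$ be small.

If $P_\rho(z)\subset P_r^*(z_0)$, then \eqref{mono} with pole $(x,t+\rho^2)$ yields
$$\rho^{-3}\int_{P_\rho(z)}e_\epsilon\le Cr^{-3}\int_{t_0-3r^2}^{t_0-2r^2}\!\!\int e_\epsilon\exp\Big(-\frac{|y-x_0|^2}{40r^2}\Big)\,dy\,ds .$$
As $\epsilon\to0$, the upper limit of the right side is $O(r^2)$. So, given $\epsilon_0>0$, we can fix $r$ such that the left side is at most $\epsilon_0$ for all these cylinders and all small $\epsilon$. We may also assume $r|w|+r^2|\grad w|\le1$ on $P_r^*(z_0)$.

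Let $z_1=(x_0,t_0+r^2/32)$. Choose $\sigma\in[0,\frac r2)$ to maximize $(\frac r2-\sigma)^2\sup_{P_\sigma(z_1)}e_\epsilon$. Let the inner supremum be attained at $z_2$, and put $\rho=e_\epsilon(z_2)^{-1/2}$. If the maximum exceeds $4$, then $e_\epsilon\le4\rho^{-2}$ on $P_\rho(z_2)$. In that case \eqref{bochner} and the mean value inequality for subsolutions give
$$1=\rho^2e_\epsilon(z_2)\le C\rho^{-3}\int_{P_\rho(z_2)}e_\epsilon\le C\epsilon_0,$$
which is false for a small universal $\epsilon_0$. Hence $e_\epsilon\le64r^{-2}$ on $P_{r/4}(z_1)$. Thus $\grad d$ is bounded near $z_0$, and $d$ is smooth there by linear parabolic theory.
\end{proof}

\section{The source and the dipole}

Put $\cL V=\partial_tV-\tau(V)$. Let $J$ be the matrix of $x\mapsto e_2\times x$, so that $Je_3=e_1$ and $e^{\zeta J}e_3=(\sin\zeta,0,\cos\zeta)$. For a scalar function $\zeta$ and an $S^2$-valued map $V$ we have
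\begin{equation}\label{rotate}
\cL(e^{\zeta J}V)=e^{\zeta J}\cL V+(\partial_t\zeta-\lap\zeta)\,Je^{\zeta J}V+O\big(|\grad\zeta||\grad V|+|\grad\zeta|^2\big).
\end{equation}
The last term is absent when $V$ is the constant $e_3$.

The first lemma gives a map that looks from far away like the field of a point source of strength $m$, although its error in the harmonic map flow is at most $m/2$.

\begin{lemma}\label{source}
There are constants $m,K>0$ and a smooth map $V:\R^3\times\R\to S^2$, $1$-periodic in time, such that
$$V(y,s)=\exp\Big(\frac m{4\pi|y|}J\Big)e_3\quad{\rm for}\ |y|\ge K,\qquad \sup_s\|\cL V(s)\|_1\le\frac m2 .$$
\end{lemma}

\begin{proof}
\noindent{\bf Step 1}. {\it A periodically forced heat equation}. Let $\kappa\in(0,1)$ and $N\in\mathbb N$ be parameters. Take $\beta\in C_c^\infty(B_{1+\kappa},[0,1])$ with $\beta=1$ on $B_1$. Take a smooth function $\Theta$ with $0\le\Theta'\le2$ that equals $0$ near $(-\infty,0]$ and $1$ near $[1,\infty)$. For $0\le j<N$ put
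$$\beta_j=\beta(\cdot-5je_1),\qquad\Theta_j(s)=\Theta(Ns-j),$$
and let $\vartheta_j$ be the $1$-periodic extension of $\Theta_j'|_{[0,1]}$. The function
$$\psi(s)=2\pi\sum_j\int_0^\infty\vartheta_j(s-\sigma)\,e^{\sigma\lap}\beta_j\,d\sigma$$
is smooth and $1$-periodic, and $\partial_s\psi-\lap\psi=2\pi\sum_j\vartheta_j\beta_j$.

We have $|\grad^ie^{\sigma\lap}\beta|\le C_{i,\kappa}(1+|y|+\sqrt\sigma)^{-3-i}$, and $\vartheta_j\ge0$ has integral one over each period. Therefore
\begin{equation}\label{psibound}
|\grad\psi|+|\grad^2\psi|\le C_\kappa\sum_j(1+|y-5je_1|)^{-2}\le C_\kappa,
\end{equation}
with $C_\kappa$ independent of $N$. Set $m=2\pi N\int\beta\ge N$.

\medskip
\noindent{\bf Step 2}. {\it Hiding the forcing}. For $a,b\in[0,1]$, let $\Xi(a,b)$ be the image of $e_3$ under the rotation through the angle $2\pi a$ about the axis $\cos(\frac{\pi b}2)e_3+\sin(\frac{\pi b}2)e_2$. Then
$$\Xi(a,0)=\Xi(0,b)=\Xi(1,b)=e_3,\qquad\Xi(a,1)=e^{2\pi aJ}e_3 .$$
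For $\frac jN\le s\le\frac{j+1}N$ define
$$V=e^{\psi_jJ}\,\Xi(\beta_j,\Theta_j),\qquad\psi_j=\psi-2\pi\beta_j\Theta_j .$$
Near both ends of this interval $V=e^{\psi J}e_3$, so $V$ extends to a smooth periodic map. On the interval, $\partial_s\psi_j=\lap\psi$.

Outside the shell $1\le|y-5je_1|\le1+\kappa$, the function $\beta_j$ is locally equal to $0$ or $1$. There $V=e^{\psi_jJ}e_3$ and $\partial_s\psi_j=\lap\psi_j$, so $\cL V=0$. Inside the shell, \eqref{psibound} gives $|\cL V|\le CN+C_\kappa$, with $C$ universal. Thus $\|\cL V(s)\|_1\le C\kappa N+C_\kappa$ for all $s$. Choosing first $\kappa$ small and then $N$ large, we make this at most $m/4$.

\medskip
\noindent{\bf Step 3}. {\it The far field}. The time average of $\psi$ is $(-\lap)^{-1}(2\pi\sum_j\beta_j)$. To estimate the remainder, replace $\vartheta_j$ by $\vartheta_j-1$ in the formula for $\psi$ and integrate by parts in $\sigma$, using that $\vartheta_j-1$ has a bounded primitive. For large $|y|$, the remainder is $O(|y|^{-3})$ and its gradient is $O(|y|^{-4})$.

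Hence, for large $|y|$, the function $\psi'=\psi-\frac m{4\pi|y|}$ is caloric and satisfies $|\psi'|+|y||\grad\psi'|\le C|y|^{-2}$. Multiply $\psi'$ by a standard cut-off that equals $1$ on $B_{K/2}$ and $0$ outside $B_K$. This adds $O(1/K)$ to $\|\cL V\|_1$, and it remains to take $K$ large.
\end{proof}

The second lemma gives an almost harmonic map whose stress is that of a string under tension.

\begin{lemma}\label{dipole}
Let $\xi\in S^2$ and $\theta\in(0,1)$. There are a map $D:\R^3\to S^2$ and a function $0\le\mu\in C_c^\infty(B_1)$ with the following properties. The map $D$ is smooth outside two points, and $D-e_3\in H^1\cap W^{2,1}$ has compact support in $B_1$. Moreover $\int\mu=1$, $\|\partial_\xi\mu\|_1\le8\pi$, and
$$\|\grad D\odot\grad D-\mu(\mathbb I-\xi\otimes\xi)\|_1+\|\tau(D)\|_1+\|D-e_3\|_{W^{1,1}}\le\theta .$$
\end{lemma}

\begin{proof}
Use orthonormal coordinates $(y,z)\in\R^2\times\R$ with the $z$-axis along $\xi$. The map $\omega(y)=(2y,|y|^2-1)/(1+|y|^2)$ is harmonic and conformal. It satisfies $\int_{\R^2}|\grad\omega|^2=8\pi$ and $|\grad^i(\omega-e_3)|\le C_i|y|^{-1-i}$.

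Cut off $\omega-e_3$ on $M\le|y|\le2M$ and normalize, to obtain $\omega_M:\R^2\to S^2$. Let $\nu_M$ be the probability density proportional to $|\grad\omega_M|^2$. As $M\to\infty$,
$$\|\tau(\omega_M)\|_{L^1(\R^2)}+\|\grad\omega_M\odot\grad\omega_M-4\pi\nu_M\mathbb I_2\|_{L^1(\R^2)}\to0 .$$

Put $L=\frac1{8\pi}$. Let $f\in C^\infty([-L,L])$ be positive in the interior, with $f(\pm L)=0$ and $f=1$ on $|z|\le L-\kappa$. With $\lambda=\epsilon f$, define
$$D(y,z)=\omega_M\big(y/\lambda(z)\big)\quad{\rm for}\ |z|<L,\qquad D=e_3\quad{\rm otherwise}.$$
This map is smooth away from $(0,\pm L)$. By scaling, on each plane $\{z={\rm const}\}$,
\begin{gather*}
\int|\partial_zD|^2+|\partial_z^2D|\le C_M(\lambda'^2+\lambda|\lambda''|),\qquad\int|\grad_y\partial_zD|\le C_M|\lambda'|,\\
\int|D-e_3|+|\grad D|\le C_M\lambda(1+\lambda+|\lambda'|).
\end{gather*}
The planar integrals of $|\grad_yD|^2$, $|\grad_y^2D|$ and $\big|\lap_yD+|\grad_yD|^2D\big|$ are the same as for $\omega_M$.

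Let $\varsigma$ be a mollification of $4\pi1_{[-L,L]}$ at scale $\kappa$, and put $\mu=\epsilon^{-2}\nu_M(y/\epsilon)\,\varsigma(z)$. The quantity to be estimated is then at most $o_M(1)+C\kappa+C_{M,f}\,\epsilon$. Choose $M$, $\kappa$ and $\epsilon$ in this order.
\end{proof}

\section{Correction of relaxed solutions}

\begin{defn}
A relaxed solution on $[0,T]$ consists of a pair $(u,d)$ with the regularity of Definition \ref{weak}, a symmetric trace-free matrix field $R\in L^\infty_tL^1_x$, and a vector field $g\in L^\infty_tL^1_x$, such that
\begin{equation}\label{relaxed}
\begin{aligned}
\partial_tu+\grad\cdot(u\otimes u+\grad d\odot\grad d)-\lap u&\equiv\grad\cdot R,\\
\partial_td+u\cdot\grad d-\tau(d)&=g
\end{aligned}
\end{equation}
in the sense of distributions. We also require an open set $\cO\subset\R^3\times(0,T)$ of full measure on which $d$ is smooth and $u,R,g$ are continuous.
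\end{defn}

Note that $g\perp d$ on $\cO$. By a \emph{gauge} we mean a continuous function $\eta:(0,T)\to(0,1]$. The goal of this section is the following statement.

\begin{prop}\label{correct}
There is a universal constant $C$ with the following property. Let $(u,d,R,g)$ be a relaxed solution on $[0,T]$, and let $\eta$ be a gauge. Then there is a weak solution $(u^*,d^*)$ on $[0,T]$ that agrees with $(u,d)$ at $t=0$ and at $t=T$, and that satisfies, for a.e.\ $t$,
\begin{align*}
\|u^*-u\|_{H^1}+\|d^*-d\|_1&\le\eta(t),\\
\|\grad(d^*-d)\|_2^2+\|\partial_t(d^*-d)\|_1&\le C\big(\|R(t)\|_1+\|g(t)\|_1+\eta(t)\big).
\end{align*}
\end{prop}

We first place many copies of the maps of \S3 in a cube, over the constant background $e_3$.

Let $Q\subset\R^3\times\R$ be a closed cube, in any orientation. A map $U:\R^3\times\R\to S^2$ is \emph{admissible} in $Q$ if:
\begin{itemize}
\item $U=e_3$ outside a compact subset of ${\rm int}\,Q$;
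\item $U$ is smooth outside a finite union $\Gamma$ of smooth graphs $\{x=\gamma(t)\}$;
\item its pointwise derivatives satisfy $\grad U\in L^\infty_tL^2_x$ and $\partial_tU,\grad^2U\in L^\infty_tL^1_x$.
\end{itemize}
Curves in $\R^4$ and points in $\R^3$ are removable for $W^{1,1}$ functions. So these are also the distributional derivatives of $U$.

Fix $r_0<\frac12$ and a radial function $\varphi\in C_c^\infty(B_{r_0},[0,1])$ with $\int\varphi=\frac12$. This is possible because $|B_{1/2}|=\frac\pi6>\frac12$. Let $p_\ell=2\ell^{-3}\varphi(\cdot/\ell)$, a probability density. For $\chi\in C_c^\infty({\rm int}\,Q,[0,1])$ put
$$\chi_\ell(x,t)=\sum_{c\in\ell\mathbb Z^3}\chi(c,t)\,\varphi\Big(\frac{x-c}\ell\Big).$$
Then $0\le\chi_\ell\le1$, and $\int\chi_\ell\,dx\to\frac12\int\chi\,dx$ uniformly in $t$ as $\ell\to0$. Only $O(\ell^{-3})$ lattice points contribute. In the next two lemmas all estimates are uniform in $t$, and $O(\cdot)$ may depend on $Q$, $\chi$ and the amplitude.

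\begin{lemma}\label{sources}
Let $b\ge0$ be a constant. For all small $\ell$ there is an admissible $U$ such that
\begin{gather*}
\|\cL U+b\chi_\ell e_1\|_1\le\tfrac12\|b\chi_\ell\|_1+O(\ell),\qquad\|U-e_3\|_{W^{1,1}}=O(\ell),\\
\|\grad U\|_2^2+\|\partial_tU\|_1\le C\|b\chi_\ell\|_1+O(\ell),
\end{gather*}
where $C$ is universal.
\end{lemma}

\begin{proof}
We define $U$ separately in each ball $B=B_{\ell/2}(c)$, and take $c=0$ for notation. With $V,m,K$ from Lemma \ref{source}, put
$$\rho(t)=\frac{b\chi(0,t)\ell^3}{2m},\qquad\zeta=m\rho\,(-\lap)^{-1}p_\ell .$$
Then $-\lap\zeta=b\chi_\ell$ in $B$, $\int_Bb\chi_\ell=m\rho$, and $\rho+|\rho'|=O(\ell^3)$. On each component of $\{\rho>0\}$ choose $s(t)$ with $s'=\rho^{-2}$, and set
$$U=e^{-\zeta J}V_\rho,\qquad V_\rho(x,t)=V\big(x/\rho(t),s(t)\big).$$
Set $U=e_3$ when $\rho=0$.

By Newton's theorem, $\zeta=m\rho/(4\pi|x|)$ for $|x|\ge r_0\ell$. Since $K\rho<r_0\ell$, we get $U=e_3$ there. Wherever $|x|>K\rho$, the map $U$ is a smooth function of $x$ and $\rho$. Hence $U$ is smooth off $\{x=0\}$.

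We have $|V-e_3|\le C(1+|y|)^{-1}$ and $|\grad^iV|\le C(1+|y|)^{-1-i}$ for $i=1,2$, and $\partial_sV$ is supported in $\overline{B_K}$. In $B$ we have $|\zeta|+|\partial_t\zeta|=O(\ell^2)$ and $|\grad\zeta|=O(\ell)$. With norms taken over $B$, it follows that
$$\|U-e_3\|_1=O(\ell^5),\qquad\|\grad V_\rho\|_1+\|\grad U\|_1=O(\ell^4),\qquad\|\grad U\|_2^2\le C\rho+O(\ell^5),$$
and that $\|\grad^2U\|_1$ is bounded in $t$.

Next, $\partial_tV_\rho=\rho^{-2}\partial_sV-\rho'\rho^{-1}y\cdot\grad V$. The last term is bounded by $C|\rho'|/|x|$, so its $L^1(B)$ norm is $O(\ell^5)$. Therefore
$$\|\partial_tU\|_1\le C\rho+O(\ell^5),\qquad\|\cL V_\rho\|_1\le\tfrac12m\rho+O(\ell^5).$$
By \eqref{rotate}, $\cL U=e^{-\zeta J}\cL V_\rho-b\chi_\ell JU$ up to $O(\ell^5)$ in $L^1(B)$. Also $|JU-e_1|\le|U-e_3|$. Summing over the $O(\ell^{-3})$ balls gives the lemma.
\end{proof}

For vector fields on $\R^3$ put $\|z\|_Z=\|z\|_{H^1}+\|z\|_{C^1}+\|\grad z\|_1$.

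\begin{lemma}\label{dipoles}
Let $a\ge0$, $\xi\in S^2$ and $\epsilon>0$ be constants. For all small $\ell$ there are
\begin{itemize}
\item an admissible map $U$,
\item a smooth divergence free field $z$ that vanishes outside the time range of $Q$,
\item a symmetric matrix field $S$, supported in ${\rm int}\,Q$ and continuous off $\Gamma$,
\end{itemize}
such that
\begin{gather}
\partial_tz+\grad\cdot(\grad U\odot\grad U)\equiv\grad\cdot(S-a\chi_\ell\,\xi\otimes\xi),\label{balance}\\
\|\grad U\|_2^2\le4\|a\chi_\ell\|_1,\nonumber\\
\|S\|_1+\|z\|_Z+\|\partial_tU\|_1+\|\tau(U)\|_1+\|U-e_3\|_{W^{1,1}}\le\epsilon .\nonumber
\end{gather}
\end{lemma}

\begin{proof}
Put $\rho_c(t)=\frac12a\chi(c,t)\ell^3$, so that $a\chi_\ell=\sum_c\rho_c\,p_\ell(\cdot-c)$. The construction depends on a length $\sigma$, a smooth $1$-periodic curve $X:\R\to B_{r_0\ell}$, a frequency $\omega$, and the parameter $\theta$ of Lemma \ref{dipole}. They will be chosen in this order, after $\ell$.

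\medskip
\noindent{\bf Step 1}. {\it One moving dipole in each ball}. With $D,\mu$ from Lemma \ref{dipole}, define in $B_{\ell/2}(c)$
$$U=D\Big(\frac{x-c-X(\omega t)}{\rho_c(t)}\Big),$$
and $U=e_3$ when $\rho_c=0$. Since $\rho_c=O(\ell^3)$, this gives an admissible map. Put
$$\mu_\rho=\rho^{-2}\mu(\cdot/\rho),\qquad\mu_0=0,\qquad\mathfrak m=\sum_c\mu_{\rho_c}(\cdot-c-X(\omega t)).$$
By scaling, $\int\mu_\rho=\rho$ and $\|\partial_\xi\mu_\rho\|_1\le8\pi$. Also
$$\grad U\odot\grad U=\mathfrak m(\mathbb I-\xi\otimes\xi)+S_1,\qquad\|S_1\|_1\le\theta\|a\chi_\ell\|_1 .$$
Taking the trace gives the bound for $\|\grad U\|_2^2$. Since $|\partial_tU|\le(\omega|X'|+|\rho_c'|)|\grad U|$, we have
\begin{equation}\label{theta}
\|S_1\|_1+\|\partial_tU\|_1+\|\tau(U)\|_1+\|U-e_3\|_{W^{1,1}}\le C(\ell,X,\omega)\,\theta .
\end{equation}

\medskip
\noindent{\bf Step 2}. {\it Smoothing the forces at the ends}. Let $\phi_\sigma$ be a radial mollifier at scale $\sigma$. By Newton's theorem, the decaying solution of $\lap N_\sigma=\phi_\sigma-\delta_0$ is supported in $\overline{B_\sigma}$. By scaling, $\|\grad N_\sigma\|_1=C\sigma$. Put
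$$G=\grad N_\sigma*\partial_\xi\mathfrak m,\qquad S_2=\xi\otimes G+G\otimes\xi .$$
Because $G$ is a gradient, so is $\partial_\xi G$. Hence
$$\grad\cdot S_2\equiv\xi\,\grad\cdot G=\grad\cdot\big((\phi_\sigma*\mathfrak m-\mathfrak m)\,\xi\otimes\xi\big),\qquad\|S_2\|_1=O(\sigma\ell^{-3}).$$

\medskip
\noindent{\bf Step 3}. {\it Averaging in time}. We have $\phi_\sigma*\mathfrak m=M(x,t,\omega t)$, where
$$M(x,t,s)=\sum_c\rho_c(t)\int\mu(y)\,\phi_\sigma\big(x-c-X(s)-\rho_c(t)y\big)\,dy .$$
This function is smooth, and its derivatives are bounded independently of $\theta$ and $\omega$. Put
\begin{gather*}
\bar M=\int_0^1M\,ds,\qquad H(x,t,s)=\int_0^s(M-\bar M)\,ds',\\
z=\omega^{-1}\,\mathbb P\,\grad\cdot\big(H(x,t,\omega t)\,\xi\otimes\xi\big).
\end{gather*}
The function $H$ is periodic in $s$ and compactly supported in $(x,t)$. So $z$ decays like $|x|^{-4}$ and $\grad z$ like $|x|^{-5}$, and
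\begin{equation}\label{omega}
\|z\|_Z+\omega^{-1}\|\partial_tH\|_1\le C(\ell,\sigma,X)\,\omega^{-1},
\end{equation}
where $\partial_t$ acts on the second argument of $H$. Steps 1 and 2 show that \eqref{balance} holds with
$$S=S_1+S_2+\big(a\chi_\ell-\bar M+\omega^{-1}\partial_tH\big)\,\xi\otimes\xi .$$
For small $\sigma$, this field is supported in ${\rm int}\,Q$, and it is continuous off $\Gamma$.

Let $\pi=\int_0^1\phi_\sigma(\cdot-X(s))\,ds$. Then $\bar M=\sum_c\mu_{\rho_c}*\pi(\cdot-c)$, and so
$$\|a\chi_\ell-\bar M\|_1\le\sum_c\rho_c\big(\|\pi-p_\ell\|_1+\rho_c\|\grad p_\ell\|_1\big)=O\big(\|\pi-p_\ell\|_1+\ell^2\big).$$

Now fix a small $\ell$. Choose $\sigma$ so that $\sigma\ell^{-3}$ and $\|\phi_\sigma*p_\ell-p_\ell\|_1$ are small. Approximate $p_\ell\,dx$ weakly by a convex combination of Dirac masses. Let $X$ rest at each of these points for nearly the corresponding fraction of its period. This makes $\|\pi-p_\ell\|_1$ small. Finally choose $\omega$ large in \eqref{omega} and $\theta$ small in \eqref{theta}.
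\end{proof}

We now insert these maps into a general background.

\begin{lemma}\label{step}
There is a universal constant $C_0$ with the following property. For each relaxed solution $(u,d,R,g)$ and each gauge $\eta$, there are two relaxed solutions $(\tilde u,\tilde d,\tilde R,\tilde g)$, one of type (A) and one of type (B). In both cases $\tilde u-u\in C([0,T];H^1)$ and $\tilde d-d\in C([0,T];L^1)$ vanish at $t=0$ and $t=T$, and $\|\tilde u-u\|_{H^1}+\|\tilde d-d\|_1\le\eta$. Moreover, for a.e.\ $t$:
\begin{align*}
{\rm(A)}\quad&\|\tilde g\|_1\le\tfrac34\|g\|_1+\eta,\qquad\|\tilde R\|_1\le\|R\|_1+C_0\|g\|_1+\eta,\\
&\|\grad(\tilde d-d)\|_2^2+\|\partial_t(\tilde d-d)\|_1\le C_0\|g\|_1+\eta;\\
{\rm(B)}\quad&\|\tilde g\|_1\le\|g\|_1+\eta,\qquad\|\tilde R\|_1\le\tfrac{19}{20}\|R\|_1+\eta,\\
&\|\grad(\tilde d-d)\|_2^2+\|\partial_t(\tilde d-d)\|_1\le C_0\|R\|_1+\eta .
\end{align*}
\end{lemma}

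\begin{proof}
Since the gauge is arbitrary, it is enough to prove the estimates with $\eta$ replaced by $C'\eta$, where $C'$ depends on the given relaxed solution.

\medskip
\noindent{\bf Step 1}. {\it Tilted cubes}. Fix an orthonormal basis of $\R^4$ in which no vector is parallel to the time axis. Write $\cO$ as a locally finite union of closed cubes with disjoint interiors, dyadic with respect to this basis. No face is horizontal. Hence the time slices of a thin neighborhood of the boundary of a cube have uniformly small measure.

A cube is contractible, so near each cube there is a smooth $SO(3)$-valued frame $F$ with $Fe_3=d$. Then $F^{-1}g$ is continuous and orthogonal to $e_3$. Subdivide each cube finitely many times, and on each subcube multiply $F$ by a constant rotation about $e_3$. We obtain cubes $Q_i$ $(i\ge1)$, frames $F_i$, constants $b_i\ge0$ and constant symmetric trace-free matrices $R_i$ such that
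\begin{equation}\label{frozen}
\sum_i\int_{Q_i(t)}\big(|g-b_iF_ie_1|+|R-R_i|\big)\,dx\le\eta(t)\qquad\text{for all }t .
\end{equation}
Here $Q_i(t)$ is the slice of $Q_i$ at time $t$.

Let $\eta_i$ be $2^{-i}$ times the minimum of $\eta$ on the time range of $Q_i$. Choose $\chi_i\in C_c^\infty({\rm int}\,Q_i,[0,1])$ so close to $1$ that, for all small $\ell$,
\begin{equation}\label{half}
(b_i+|R_i|)\,\Big|\int(\chi_i)_\ell\,dx-\tfrac12|Q_i(t)|\Big|\le\eta_i\qquad\text{for all }t .
\end{equation}

\medskip
\noindent{\bf Step 2}. {\it Insertion}. Given admissible maps $U_i$ in $Q_i$, set $\tilde d=F_iU_i$ in $Q_i$, and $\tilde d=d$ outside $\cO$. Put $\mathfrak r_i=|U_i-e_3|+|\grad U_i|$. The product rule gives, in $Q_i$,
\begin{equation}\label{insert}
\begin{aligned}
\grad(\tilde d-d)&=F_i\grad U_i+O(|U_i-e_3|),\\
\partial_t(\tilde d-d)&=F_i\partial_tU_i+O(\mathfrak r_i),\\
\grad\tilde d\odot\grad\tilde d&=\grad d\odot\grad d+\grad U_i\odot\grad U_i+O(\mathfrak r_i),\\
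\partial_t\tilde d+u\cdot\grad\tilde d-\tau(\tilde d)&=g+F_i\cL U_i+O(\mathfrak r_i).
\end{aligned}
\end{equation}
The implied constants depend only on $F_i$ and $u$ on $Q_i$, which are already fixed. By Lemmas \ref{sources} and \ref{dipoles}, $\sup_t\|\mathfrak r_i\|_1$ can be made as small as we wish. So we may arrange that $U_i-e_3$ and all the remainders in \eqref{insert} have norm at most $\eta_i$ in $L^\infty_tL^1_x$, and that the square of the first remainder does too.

Each $F_i(U_i-e_3)$ is Lipschitz in time with values in $L^1$ and has compact support in $Q_i$. Hence their sum $\tilde d-d$ lies in $C([0,T];L^1)$ and vanishes at both ends. The supports are disjoint, and the bounds below are summable. So the identities \eqref{insert}, which hold in distributions after finitely many insertions, persist in the limit. The new regular set is $\cO$ with the sets $\Gamma_i\cap Q_i$ removed. It is open by local finiteness.

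\medskip
\noindent{\bf Step 3}. {\it Proof of (A)}. Take $U_i$ from Lemma \ref{sources}, with $b=b_i$, $\chi=\chi_i$ and $\ell=\ell_i$ small. Write $\hat\chi_i=(\chi_i)_{\ell_i}$. Put
$$\tilde u=u,\qquad\tilde R=(R+\grad\tilde d\odot\grad\tilde d-\grad d\odot\grad d)^\circ,$$
and define $\tilde g$ by \eqref{relaxed}. By \eqref{insert} and \eqref{half},
\begin{align*}
\int_{Q_i(t)}|\tilde g|&\le\int_{Q_i(t)}\Big(|g-b_iF_ie_1|+b_i(1-\hat\chi_i)+\tfrac12b_i\hat\chi_i\Big)+C\eta_i\\
&\le\int_{Q_i(t)}|g-b_iF_ie_1|+\tfrac34b_i|Q_i(t)|+C\eta_i .
\end{align*}
Sum over the cubes with $Q_i(t)\ne\emptyset$, and use \eqref{frozen}. This proves the bound for $\tilde g$. The other bounds follow in the same way from
$$\|\grad U_i\|_2^2+\|\partial_tU_i\|_1\le Cb_i|Q_i(t)|+\eta_i .$$

\medskip
\noindent{\bf Step 4}. {\it Proof of (B)}. Let $\lambda_i$ be the largest eigenvalue of $R_i$, with unit eigenvector $\xi_i$, and put $a_i=\frac32\lambda_i$. Since $R_i$ is trace-free, $|R_i|^2\le6\lambda_i^2$. Therefore
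$$|R_i-a_i(\xi_i\otimes\xi_i)^\circ|^2=|R_i|^2-\tfrac32\lambda_i^2\le\tfrac34|R_i|^2 .$$
Take $U_i,z_i,S_i$ from Lemma \ref{dipoles}, with $a_i$, $\xi_i$, $\chi_i$ and a small $\epsilon\le\eta_i$, and again write $\hat\chi_i=(\chi_i)_{\ell_i}$. Put $z=\sum_iz_i$ and $\tilde u=u+z$. Then $z\in C([0,T];Z)$, $z(0)=z(T)=0$ and $\|z(t)\|_Z\le\eta(t)$.

By \eqref{balance}, the first equation of \eqref{relaxed} holds with
\begin{align*}
\tilde R=\Big[R+\sum_i\big(S_i-a_i\hat\chi_i\,\xi_i\otimes\xi_i-\grad U_i\odot\grad U_i\big)&+\grad\tilde d\odot\grad\tilde d-\grad d\odot\grad d\\
&+\tilde u\otimes\tilde u-u\otimes u-\grad z-\grad z^T\Big]^\circ .
\end{align*}
By convexity,
$$|R_i-a_i\hat\chi_i(\xi_i\otimes\xi_i)^\circ|\le\big(1-(1-\tfrac{\sqrt3}2)\hat\chi_i\big)|R_i| .$$
Since $1-\frac12(1-\frac{\sqrt3}2)<\frac{19}{20}$, the bound for $\tilde R$ follows from \eqref{frozen}, \eqref{half} and \eqref{insert}.

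We also have $\|\grad U_i\|_2^2\le6|R_i||Q_i(t)|$ and $\|\partial_tU_i\|_1\le\eta_i$. This gives the bound for $\tilde d-d$. Finally, $\tilde g$ is the sum of $z\cdot\grad\tilde d$ and the right side of the last line of \eqref{insert}. Hence $\|\tilde g\|_1\le\|g\|_1+C'\eta$.

In both cases $\tilde u$, $\tilde R$ and $\tilde g$ are continuous on the new regular set.
\end{proof}

\noindent{\bf Proof of Proposition \ref{correct}}. For $q=0,1,\dots$, apply (A) and then (B), each with the gauge $2^{-q-2}\eta$. Let $(u_q,d_q,R_q,g_q)$ be the relaxed solution after $q$ rounds, and put
$$\mathcal N_q(t)=\|R_q(t)\|_1+5C_0\|g_q(t)\|_1 .$$
Since $\frac{19}{20}+\frac{15}4\le\frac{19}{20}\cdot5$, we have $\mathcal N_{q+1}\le\frac{19}{20}\mathcal N_q+C2^{-q}\eta$. Hence $\mathcal N_q\le C(\frac{19}{20})^q(\mathcal N_0+\eta)$, and
$$\|\grad(d_{q+1}-d_q)\|_2^2+\|\partial_t(d_{q+1}-d_q)\|_1\le C\big(\tfrac{19}{20}\big)^q(\mathcal N_0+\eta).$$
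So $u_q-u$ converges in $C([0,T];H^1)$, $d_q-d$ converges in $C([0,T];L^1)$, and $\grad d_q$ converges in $L^\infty_tL^2_x$. Meanwhile $R_q,g_q\to0$ in $L^\infty_tL^1_x$. All terms of \eqref{relaxed} therefore pass to the limit, and the estimates follow by summation. \qed

\begin{rem}\label{nonunique}{\rm
Let $0\ne\psi\in C_c^\infty(\R^3\times(0,1))$ be small. Apply Proposition \ref{correct} to $u=0$, $d=e^{\psi J}e_3$, with a small gauge. We obtain a non-constant $\delta$-Leray--Hopf solution, with $h=0$, that starts from $(0,e_3)$. So the right side in Theorem \ref{stability} cannot be replaced by zero when $\delta>0$.}
\end{rem}

\section{Continuation in time and proof of Theorem \ref{main}}

\begin{lemma}\label{local}
Let $(u_0,d_0)\in\cX$ and $\epsilon>0$. There are $T\in(0,1]$ and a weak solution on $[0,T]$ with these data, which satisfies \eqref{split} with $\delta=\epsilon$ and
$$|\cE(t)-\cE(0)|\le\epsilon\qquad\text{for all }t\in[0,T].$$
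In addition we may require either one of the following:\\
(a) $(u(t),\grad d(t))\to(u_0,\grad d_0)$ in $L^2$ as $t\downarrow0$;\\
(b) $\cE(T)\le\cE(0)+\epsilon T$.
\end{lemma}

\begin{proof}
Let $\phi_r$ be a radial mollifier at scale $r$. In case (a) take $r=t^{1/5}$. In case (b) take for $r$ a small constant. Put
$$w=\phi_r*u_0,\qquad\Sigma=\phi_r*(w\otimes w+\grad d_0\odot\grad d_0).$$
Then $\|w\|_\infty^2\le Cr^{-3}$ and $\|\grad w\|_\infty+\|\grad\cdot\Sigma\|_2\le Cr^{-5/2}$. Let $d$ and $h$ be given by Lemma \ref{drift}, and let $u$ solve the Stokes problem
$$\partial_tu-\lap u=-\mathbb P\,\grad\cdot\Sigma,\qquad u(0)=u_0 .$$
Then $u\in C([0,1];L^2)$, $\grad u\in L^2_{t,x}$, and $u$ is smooth for $t>0$. We obtain a relaxed solution with
$$R=(u\otimes u+\grad d\odot\grad d-\Sigma)^\circ,\qquad g=(u-w)\cdot\grad d,$$
and $\partial_td+u\cdot\grad d=h+g$.

Let $\cE_0(t)$ be the function \eqref{energy} for $(u,d,h)$. By Lemma \ref{drift}(i), $\cE_0(t)\to\cE_0(0)$ as $t\downarrow0$. The upper limit of $\|R(t)\|_1+\|g(t)\|_1$ as $t\downarrow0$ is zero in case (a). In case (b) it is as small as we wish, provided $r$ is small.

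In case (b) the exchange of energy cancels to first order. Indeed, $\int w\otimes w:\grad w=0$, and so
\begin{align*}
\|u(t)\|_2^2+2\int_0^t\|\grad u\|_2^2-\|u_0\|_2^2&=-2\int_0^t\!\!\int(\grad\cdot\Sigma)\cdot u\\
&=2t\int\grad d_0\odot\grad d_0:\grad w+o(t).
\end{align*}
Adding Lemma \ref{drift}(ii) gives $\cE_0(t)\le\cE_0(0)+o(t)$.

Given $\epsilon'>0$, we can thus fix $r$ and then $T$ such that
$$\|R(t)\|_1+\|g(t)\|_1+|\cE_0(t)-\cE_0(0)|\le\epsilon'\quad{\rm on}\ (0,T],$$
and, in case (b), $\cE_0(T)\le\cE_0(0)+\frac12\epsilon T$. Apply Proposition \ref{correct} with a gauge $\eta\le\epsilon'$ that tends to $0$ as $t\downarrow0$. The weak solution $(u^*,d^*)$ satisfies $\partial_td^*+u^*\cdot\grad d^*=h+k$, where
$$k=g+\partial_t(d^*-d)+u^*\cdot\grad d^*-u\cdot\grad d .$$
We have $\|\grad(d^*-d)(t)\|_2^2\le C\epsilon'$ for a.e.\ $t$, and hence for all $t$ by weak continuity. So $\|k(t)\|_1$ and $|\cE(t)-\cE(0)|$ are $O(\sqrt{\epsilon'})$, with a constant that depends only on the initial energy. They are at most $\epsilon$ if $\epsilon'$ is small.

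In case (a) the same estimate shows that $\|\grad(d^*-d)(t)\|_2\to0$ as $t\downarrow0$, and (a) follows. In case (b) we use $(u^*,d^*)(T)=(u,d)(T)$ to write
$$\cE(T)=\cE_0(T)+2\int_0^T\big(\|\grad u^*\|_2^2-\|\grad u\|_2^2\big).$$
The last term is at most $\frac12\epsilon T$ if the gauge is small enough.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}}. Weak solutions on adjacent intervals that agree at the common endpoint combine into a weak solution, because of their weak continuity in time. We argue in three steps.

\medskip
\noindent{\bf Step 1}. {\it A family of partial solutions}. Start with the solution of Lemma \ref{local}(a) for $\epsilon=\delta/8$. Let $\mathcal F$ be the set of its extensions $(u,d,h,k)$, to an interval $[0,T]$ or to $[0,\infty)$, that are weak solutions, satisfy \eqref{split}, and obey
\begin{align}
\cE(t)&\le\cE(s)+\delta&&\text{for all }s\le t,\label{F1}\\
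\cE(T)&\le\cE(s)+\tfrac\delta4(2-e^{-T})&&\text{for all }s\le T,\ \text{if }T<\infty.\label{F2}
\end{align}
The starting solution belongs to $\mathcal F$. We order $\mathcal F$ by extension.

\medskip
\noindent{\bf Step 2}. {\it Every chain has an upper bound}. Let $T^*$ be the supremum of the endpoints in a chain. We may assume that it is not attained. If $T^*=\infty$, the union of the chain lies in $\mathcal F$.

Let $T^*<\infty$. By \eqref{F1}, $\cE$ is bounded on $[0,T^*)$. The equations show that $t\mapsto\int u\cdot\phi$ is Lipschitz for each divergence free $\phi\in C_c^\infty$, and that $\partial_td\in L^1(0,T^*;L^1_{\rm loc})$. Hence, as $t\uparrow T^*$, $d(t)$ converges in $L^2_{\rm loc}$ and $(u(t),\grad d(t))$ converges weakly in $L^2$. This defines the solution at $T^*$. Lower semicontinuity along the endpoints of the chain gives \eqref{F2} for $T=T^*$, and therefore also \eqref{F1}.

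\medskip
\noindent{\bf Step 3}. {\it A maximal element is global}. By Zorn's lemma, $\mathcal F$ has a maximal element. Suppose that its endpoint $T$ is finite. Apply Lemma \ref{local}(b) to the data $(u,d)(T)$, with $\epsilon=\frac\delta8e^{-T-1}$. This extends the solution to $[0,T']$, where $T<T'\le T+1$. We have $|\cE(t)-\cE(T)|\le\delta/8$ on $[T,T']$, and
$$\cE(T')\le\cE(T)+\epsilon(T'-T)\le\cE(T)+\tfrac\delta4\big(e^{-T}-e^{-T'}\big).$$
Together with \eqref{F2} at $T$, these inequalities give \eqref{F1} and \eqref{F2} on $[0,T']$. This contradicts maximality.

The maximal element is therefore defined on $[0,\infty)$. It satisfies (ii) by \eqref{F1}, and (i) by the choice of the starting solution. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{regular}}. Let $(v,n)$ be strong on $[0,T]$. It satisfies the energy equality.

Suppose first that $\tau(n)$ vanishes identically. Then $\frac12|\grad n|^2\mathbb I-\grad n\odot\grad n$ is integrable and divergence free. Testing it with cut-offs of the field $x$ gives $\grad n=0$. So $n$ is constant, and we continue $v$ by a Leray solution of the Navier--Stokes equations \cite{leray}.

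Otherwise choose $\chi\in C_c(\R^3\times(0,T),[0,1])$ such that $k=\chi\tau(n)$ is not identically zero and $\|k\|_{L^\infty_tL^1_x}\le\delta$. With $h=(1-\chi)\tau(n)$, we have $\cE\le\cE(0)$ on $[0,T]$, and $\delta':=\cE(0)-\cE(T)>0$. Continue from time $T$ by Theorem \ref{main}, with $\min(\delta,\delta')$ in place of $\delta$. \qed

\section{Relative energy and proof of Theorem \ref{stability}}

We use the relative energy method. Put
$$\bar u=u-v,\quad\bar d=d-n,\quad N=h+k,\quad M=\tau(n),\quad Y=\|\bar u\|_2^2+\|\bar d\|_{H^1}^2 .$$
The function $\bar d$ is bounded and $\partial_t\bar d\in L^1(0,T;L^1+L^2)$, so $Y$ is bounded. In this section, constants depend only on $(v,n)$ and $T$.

We have $\lap n,M\in C([0,T];H^2)$ and $\partial_tv\in C([0,T];H^1)$. By approximation, we may therefore test the momentum equation for $u$ with $v$, and the equation for $d$ with $\lap n$ and with $M$. For $X=\int u\cdot v+\grad d:\grad n$ this gives
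$$X'=-2\int\grad u:\grad v-2\int N\cdot M+\int\bar u\otimes\bar u:\grad v+I_1+I_2,$$
where
\begin{align*}
I_1&=\int\grad d\odot\grad d:\grad v+\int(u\cdot\grad\bar d)\cdot\lap n-\int\grad d:\grad(v\cdot\grad n),\\
I_2&=\int|\grad n|^2\,N\cdot n+\int|\grad d|^2\,d\cdot M .
\end{align*}

In $I_1$ substitute $u=v+\bar u$ and $d=n+\bar d$. The terms without a bar integrate to zero. The terms that are linear in $\bar d$ and free of $\bar u$ add up to
$$\int\partial_i\bar d\cdot\partial_j\big(v^i\partial_jn-v^j\partial_in\big),$$
which vanishes by antisymmetry. Hence
$$I_1=\int\grad\bar d\odot\grad\bar d:\grad v+\int(\bar u\cdot\grad\bar d)\cdot\lap n=O(Y).$$
Since $N\perp d$ and $M\perp n$, we have
$$I_2=\int|\grad n|^2(M-N)\cdot\bar d+\int\big(|\grad\bar d|^2+2\grad n:\grad\bar d\big)\,M\cdot\bar d .$$
Using $|\bar d|\le2$ and $\|k\|_1\le\delta$, we conclude that
\begin{equation}\label{cross}
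X'=-2\int\grad u:\grad v-2\int h\cdot M+O\big(\delta+Y+\|h-M\|_2Y^{1/2}\big).
\end{equation}
Similarly, $\partial_t\bar d+u\cdot\grad\bar d=N-M-\bar u\cdot\grad n$ gives
\begin{equation}\label{L2}
\frac d{dt}\|\bar d\|_2^2\le C\big(\delta+Y+\|h-M\|_2Y^{1/2}\big).
\end{equation}

Add the inequality $\cE(t)\le\cE(0)+\delta$, the energy equality for $(v,n)$, and the time integral of \eqref{L2}. Subtract twice the time integral of \eqref{cross}. By Young's inequality,
$$Y(t)+\int_0^t\big(2\|\grad\bar u\|_2^2+\|h-M\|_2^2\big)\le\delta+C\int_0^t(\delta+Y).$$
Gronwall's inequality completes the proof. \qed

\end{document}
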